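\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\boldsymbol M}
\newcommand{\br}{\mathbf r}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\TrFl}{TrFl}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Smoothness and singularities of flag positroid strata}
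\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{flag positroid} is a sequence of matroids realized by nested subspaces of $\RR^n$, each having nonnegative Pl\"ucker coordinates. When the ranks are consecutive, its realizations form an open ball. We study these realization spaces for arbitrary ranks. We show that all realization spaces of ranks $\br$ are manifolds if and only if no two adjacent ranks of $\br$ lying in $[2,n-2]$ differ by four or more. In that case each realization space maps submersively to the positroid cell of each constituent. Otherwise singularities occur, first in ranks $(2,6)$ on eight elements. Two properties hold however large the gaps are. Every first-order deformation of one constituent in its positroid cell extends to the whole flag. And rational points are dense in the realization space of every two-step flag positroid, so these spaces do not satisfy Mn\"ev universality.
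\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The matroid strata of the Grassmannian are as complicated as arbitrary algebraic varieties \cite{Mne88}, while their nonnegative parts are open balls \cite{Pos}. This contrast lies behind much of the work on positroids \cite{Oh,KLS13,ARW17} and on the positive tropical Grassmannian \cite{SW21,AHLS}. It was extended to flags of \emph{consecutive} ranks by Bloch and Karp \cite{BK} and by Boretsky, Eur and Williams \cite{BEW}. Much less is known once a rank is skipped. The purpose of this paper is to find out how much of the good behavior of positroid cells survives for arbitrary ranks. The answer depends on the gaps between the ranks, and it changes when a gap reaches four.

\medskip
Write $[n]=\{1,\dots,n\}$. A subspace $U\subseteq\RR^n$ is \emph{nonnegative} if its nonzero Pl\"ucker coordinates all have the same sign. The matroid of such a subspace is a \emph{positroid}, and the nonnegative subspaces with a given matroid $M$ form the \emph{positroid cell} $\Pi_M$.

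\begin{defn}
Let $\M=(M_1,\dots,M_k)$ be a sequence of positroids on $[n]$ of ranks $\br=(r_1<\dots<r_k)$. Its \emph{realization space} is
\[
\cR(\M)=\{(V_1,\dots,V_k)\in\Pi_{M_1}\times\dots\times\Pi_{M_k} : V_1\subset\dots\subset V_k\}.
\]
Following \cite{BEW}, we call $\M$ a \emph{flag positroid} if $\cR(\M)$ is nonempty. The differences $r_{i+1}-r_i$ are the \emph{gaps} of $\br$.
\end{defn}

These spaces are the matroid strata of the Pl\"ucker nonnegative part of a partial flag variety. When every gap equals one, they coincide with the cells of Lusztig and Rietsch \cite[Theorems 1.1 and 1.2]{BK}. Bloch and Karp proposed studying them for general $\br$ \cite[\S1.5]{BK}. Our main result determines when they are smooth.

\begin{mainthm}\label{thm:A}
For a sequence $\br=(r_1<\dots<r_k)$ of integers in $[n]$, the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{A:gap} We have $r_{i+1}-r_i\leq 3$ whenever $2\leq r_i<r_{i+1}\leq n-2$.
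\item\label{A:sub} For every flag positroid $\M$ of ranks $\br$ on $[n]$, the space $\cR(\M)$ is a real analytic submanifold of the flag variety, and each projection $\cR(\M)\to\Pi_{M_i}$ is a submersion.
\item\label{A:top} For every flag positroid $\M$ of ranks $\br$ on $[n]$, the space $\cR(\M)$ is a topological manifold.
\end{enumerate}
\end{mainthm}

The implication \ref{A:sub}$\implies$\ref{A:top} is clear. We prove \ref{A:gap}$\implies$\ref{A:sub} in Section~\ref{sec:smooth} and \ref{A:top}$\implies$\ref{A:gap} in Section~\ref{sec:sing}. Condition \ref{A:gap} holds for the ranks $(r,r+2)$ of the one-loop Grassmannian \cite{BHL,AHBL}, for the ranks $(1,n-1)$ studied by Olarte \cite{Ola}, and for all ranks when $n\leq 7$. Beyond this range a realization space can be a union of two crossing sheets (Example~\ref{eg:cross}), or have parts of different dimensions (Remark~\ref{rem:impure}).

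Theorem~\ref{thm:A} gives an extension property for nonnegative flags. Let $\TrFl^{\geq0}_{\br;n}$ denote the nonnegative tropical flag variety of \cite{BEW}.

\begin{cor}\label{cor:extend}
Suppose $\br$ satisfies \ref{A:gap}. Let $\M$ be a flag positroid of ranks $\br$, and fix $i$.
\begin{enumerate}
\item Every $U\in\Pi_{M_i}$ is the $i$th member of a flag $(V_1\subset\dots\subset V_k)$ of nonnegative subspaces of ranks $\br$ such that, for all $j$, every basis of the matroid of $V_j$ is a basis of $M_j$.
\item Every rational point of the nonnegative Dressian with support $M_i$ is the $i$th member of a point $(\mu_1,\dots,\mu_k)\in\TrFl^{\geq0}_{\br;n}$ such that, for all $j$, the support of $\mu_j$ consists of bases of $M_j$.
\end{enumerate}
\end{cor}

\begin{proof}
The nonnegative flags satisfying the condition on bases form a compact set, which is a union of realization spaces. So the set of $U\in\Pi_{M_i}$ for which (1) holds is closed in $\Pi_{M_i}$, and by \ref{A:sub} it is open. It is nonempty and $\Pi_{M_i}$ is connected, which proves (1).

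By the Tarski--Seidenberg principle, (1) also holds over the real Puiseux series. A point as in (2) is the valuation of a point of $\Pi_{M_i}$ over that field \cite[Theorem 9.2]{AHLS}. Extend this lift to a flag and take valuations.
\end{proof}

The submersion statement in \ref{A:sub} has an infinitesimal version which needs no condition on the ranks. A tangent vector to a Grassmannian at $U$ is a linear map $U\to\RR^n/U$. For $V\subset W$, we call tangent vectors at $V$ and at $W$ \emph{compatible} if they induce the same map $V\to\RR^n/W$.

\begin{mainthm}\label{thm:B}
Let $\M$ be a flag positroid of any ranks, and let $(V_1,\dots,V_k)\in\cR(\M)$. Every tangent vector $\delta_i$ to $\Pi_{M_i}$ at $V_i$ belongs to a sequence $(\delta_1,\dots,\delta_k)$ in which $\delta_j$ is tangent to $\Pi_{M_j}$ at $V_j$ and adjacent terms are compatible.
\end{mainthm}

This yields a numerical obstruction to being a flag positroid (Corollary~\ref{cor:dim}). Having found singularities, one might expect realization spaces with large gaps to be arbitrary varieties, as in Mn\"ev's theorem. For two-step flags this is not so.

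\begin{mainthm}\label{thm:C}
Suppose that at most one gap of $\br$ exceeds one. For every flag positroid $\M$ of ranks $\br$, the flags defined over $\QQ$ are dense in $\cR(\M)$. In particular, every two-step flag positroid has a nonnegative realization over $\QQ$.
\end{mainthm}

Let us say how these results relate to earlier work. The combinatorial descriptions of flag positroids in \cite{BEW,RY} concern consecutive ranks. Bai, He and Lam \cite{BHL} studied the strata in ranks $(1,3)$, and Pl\"ucker nonnegative flags also appear in the flag amplituhedra of \cite{BKX}. When the larger subspace is totally positive, Theorem~\ref{thm:B} is a transversality statement in the spirit of \cite{MTV,KP}, though we do not use those results. In the lower positroid cells the equations expressing $V\subset W$ are in general dependent. Theorem~\ref{thm:A} comes from deciding whether these dependencies persist under deformation, and the twist map of Muller and Speyer \cite{MS} enters there. Theorem~\ref{thm:C} rests on an argument of Deodhar \cite{Deo} and Curtis \cite{Cur}.

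We do not obtain a combinatorial test for flag positroids in arbitrary ranks. We also do not know whether degenerate flags can be avoided in Corollary~\ref{cor:extend}.

\begin{ques}
Is the projection $\cR(\M)\to\Pi_{M_i}$ surjective for every flag positroid $\M$? If so, a sequence of positroids would be a flag positroid as soon as each adjacent pair is one.
\end{ques}

The paper is organized as follows. Section~\ref{sec:back} gives background on positroid cells and describes their conormal spaces. In Section~\ref{sec:first} we prove Theorem~\ref{thm:B}. Sections~\ref{sec:smooth} and~\ref{sec:sing} contain the two halves of Theorem~\ref{thm:A}. In Section~\ref{sec:rat} we prove Theorem~\ref{thm:C}.

\section{Background on positroid cells}\label{sec:back}

\subsection{Cyclic intervals}

For $c\in[n]$, let $<_c$ be the order $c<c+1<\dots<n<1<\dots<c-1$. A \emph{cyclic interval} is an initial segment of one of these orders, or equivalently a terminal segment of one of them. For a subspace $U\subseteq\RR^n$ and any subset $J\subseteq[n]$, put
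\[
U^J=\{u\in U: u_j=0\text{ for all }j\in J\},\qquad
U^\perp_J=\{\xi\in U^\perp:\xi_j=0\text{ for all }j\notin J\}.
\]
If $\rk$ is the rank function of the matroid of $U$, these spaces have dimensions $\dim U-\rk J$ and $|J|-\rk J$. We use the following known facts.

\begin{thm}\label{thm:known}
Let $M$ be a positroid, and let $U\in\Pi_M$.
\begin{enumerate}
\item\label{k:comp} Let $\Pi^\circ_M$ be the set of real subspaces which give every cyclic interval the same rank as $M$ does. Then $\Pi_M^\circ$ is a real analytic submanifold of the Grassmannian, and $\Pi_M$ is one of its connected components.
\item\label{k:tan} The tangent space $T_U\Pi_M$ consists of the maps $\delta:U\to\RR^n/U$ such that $\langle\xi,\delta u\rangle=0$ for all cyclic intervals $J$, all $u\in U^J$ and all $\xi\in U^\perp_J$.
\item\label{k:dual} Let $D=\operatorname{diag}(1,-1,1,\dots)$. The map $U\mapsto DU^\perp$ identifies $\Pi_M$ with the cell $\Pi_{M^*}$ of the dual matroid.
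\item\label{k:twist} Let $I_a$ be the lexicographically first basis of $M$ in the order $<_a$. Let $\tau_a\in U$ have coordinate $1$ at $a$ and coordinates $0$ on $I_a\setminus a$, with $\tau_a=0$ if $a$ is a loop. The matroid of the vectors $\tau_1,\dots,\tau_n$ is $M$.
\end{enumerate}
\end{thm}

For \eqref{k:comp} and \eqref{k:tan} see \cite{Pos,Oh} and \cite[\S5]{KLS13}: an open positroid variety is smooth, and it is the scheme-theoretic intersection of $n$ cyclically shifted Schubert cells. For \eqref{k:dual} see \cite[\S2]{BK}. The vectors in \eqref{k:twist} are the columns of the twist of $U$, and the twist preserves $\Pi_M$ \cite{MS}; see also \cite[\S7]{GL}. The map in \eqref{k:dual} reverses inclusions, so it identifies $\cR(M,N)$ with $\cR(N^*,M^*)$. We refer to this as \emph{duality}.

\begin{lem}\label{lem:const}
Let $A_1,\dots,A_m$ be cyclic intervals. The dimensions of $U^{A_1}+\dots+U^{A_m}$ and of $U^\perp_{A_1}+\dots+U^\perp_{A_m}$ are constant for $U\in\Pi_M$.
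\end{lem}

\begin{proof}
Let $A$ be a nonempty cyclic interval with last element $j$. Let $B$ be the set of $a\notin A$ which are not in the closure of the cyclic interval $(a,j]$. Then $B$ depends only on $M$ and $A$, and $|B|=\dim U-\rk A$.

For $a\in B$, the set $I_a\cap(a,j]$ is a basis of $(a,j]$. So $\tau_a$ vanishes on $(a,j]$, which contains $A$, and it does not vanish at $a$. By triangularity, the $\tau_a$ with $a\in B$ form a basis of $U^A$. For $A=\emptyset$, the space $U^A=U$ is spanned by all the $\tau_a$.

The first sum is therefore spanned by a fixed subset of the $\tau_a$, and Theorem~\ref{thm:known}\eqref{k:twist} applies. The second statement follows by duality, as $U^\perp_A=(U^\perp)^{[n]\setminus A}$.
\end{proof}

\subsection{The conormal space}\label{sec:conormal}

In this subsection $U\subseteq\RR^n$ is any subspace. We write $u\otimes\xi$ for the matrix $u\xi^{T}$. Thus $U\otimes U^\perp$ is the space of matrices $X$ with $\im X\subseteq U\subseteq\ker X$. It is dual to $\Hom(U,\RR^n/U)$ under the pairing $\langle u\otimes\xi,\delta\rangle=\langle\xi,\delta u\rangle$. Define
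\[
\cC(U)=\sum_{J\text{ a cyclic interval}}U^J\otimes U^\perp_J .
\]
For $U\in\Pi_M$, this is the annihilator of $T_U\Pi_M$ by Theorem~\ref{thm:known}\eqref{k:tan}.

We need some relations adapted to the intervals. Let $\ell_j\in U^*$ be the $j$th coordinate function, extended $n$-periodically to $j\in\ZZ$. For $b\in[n]$, let $g(b)\in[b,b+n]$ be minimal such that $\ell_b\in\spn(\ell_{b+1},\dots,\ell_{g(b)})$. Fix a relation
\[
\ell_b+\sum_{b<j\leq g(b)}c_{bj}\ell_j=0 .
\]
Reading its indices modulo $n$ gives a vector $\xi_b\in U^\perp$ supported on the cyclic interval $J_b=[b,g(b)]$. We say that $b$ \emph{wraps} if $g(b)>n$, and in that case we put
\[
\kappa_b=\ell_b+\sum_{b<j\leq n}c_{bj}\ell_j=-\sum_{n<j\leq g(b)}c_{bj}\ell_j\ \in U^*.
\]

\begin{lem}\label{lem:bases}
The following hold.
\begin{enumerate}
\item For a cyclic interval $J\neq[n]$, the space $U^\perp_J$ is spanned by the $\xi_b$ with $J_b\subseteq J$. The $\xi_b$ for which $b$ does not wrap form a basis of $U^\perp$.
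\item The $\kappa_b$ form a basis of $U^*$. Those with $b>i$ form a basis of $\spn(\ell_{i+1},\dots,\ell_n)$, and those with $g(b)\leq n+j$ form a basis of $\spn(\ell_1,\dots,\ell_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Gaussian elimination, since a relation with first index $b$ must reach at least as far as $g(b)$. An element $b$ wraps exactly when $\ell_b\notin\spn(\ell_{b+1},\dots,\ell_n)$, which gives the first two claims of (2).

For the last claim, count the first indices $b\leq n$ of relations among $\ell_1,\dots,\ell_{n+j}$. There are $(n+j-\dim U)-(j-\rk[j])$ of them, and $n-\dim U$ of these do not wrap. So $\rk[j]$ of the $\kappa_b$ have $g(b)\leq n+j$. They are independent and lie in $\spn(\ell_1,\dots,\ell_j)$.
\end{proof}

For a matrix $X$, let $X^{[c]}$ be its strictly upper triangular part in the order $<_c$. That is, we keep the entries $X_{ij}$ with $i<_cj$ and set the others to zero. If $P_c$ is the projection to the $c$th coordinate axis, then
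\begin{equation}\label{eq:shift}
X^{[c+1]}=X^{[c]}+XP_c-P_cX .
\end{equation}
The next lemma is a concrete form of the description of open positroid varieties as torus orbits of symplectic leaves \cite{GY}. We give a direct proof.

\begin{lem}\label{lem:conormal}
A matrix $X\in U\otimes U^\perp$ lies in $\cC(U)$ if and only if its diagonal is zero and $X^{[1]}U\subseteq U$. In that case $X^{[c]}U\subseteq U$ for every $c$. Moreover, we can write $X=\sum_b w_b\otimes\xi_b$ with $w_b\in U^{J_b}$, and then
\begin{equation}\label{eq:action}
X^{[1]}u=\sum_{b\text{ wraps}}\kappa_b(u)\,w_b\qquad\text{for }u\in U.
\end{equation}
\end{lem}

\begin{proof}
Let $X\in\cC(U)$. Lemma~\ref{lem:bases}(1) gives the expression $X=\sum_bw_b\otimes\xi_b$, and each term has zero diagonal. If $b$ does not wrap, every row of $(w_b\otimes\xi_b)^{[1]}$ is a multiple of $\xi_b$, so this matrix kills $U$. If $b$ wraps, then $w_b$ is supported on $(g(b)-n,b)$, and $(w_b\otimes\xi_b)^{[1]}u=\kappa_b(u)w_b$. This proves \eqref{eq:action}, so $X^{[1]}U\subseteq U$. The claim for all $c$ follows from \eqref{eq:shift}.

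Conversely, suppose that $X=X^{[1]}+L$ with $L$ strictly lower triangular, and that $X^{[1]}U\subseteq U$. Let $(t_b)$ be the basis of $U$ dual to $(\kappa_b)$. By Lemma~\ref{lem:bases}(2), $t_b$ vanishes on $(b,n]$ and on $[1,g(b)-n)$. Hence the vector
\[
w_b=X^{[1]}t_b=-Lt_b\in U
\]
vanishes on $[b,n]$ and on $[1,g(b)-n]$. That is, $w_b\in U^{J_b}$. Subtracting $\sum_{b\text{ wraps}}w_b\otimes\xi_b$ from $X$ and using \eqref{eq:action}, we reduce to the case $X^{[1]}U=LU=0$.

Now write $X=\sum w_b\otimes\xi_b$, where $w_b\in U$ and the sum is over the $b$ which do not wrap. Row $i$ of $X$ is the sum of a row of $X^{[1]}$ and a row of $L$, so it lies in $U^\perp_{(i,n]}+U^\perp_{[1,i)}$. It therefore involves only those $\xi_b$ with $i\notin J_b$. So $w_b\in U^{J_b}$ for every $b$, and $X\in\cC(U)$.
\end{proof}

\section{First-order deformations of nested subspaces}\label{sec:first}

We will show that an obstruction to extending a deformation produces a complete line inside a positroid cell. We begin by ruling out such lines.

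\begin{lem}\label{lem:noline}
Let $A$ be a strictly upper triangular real matrix, and let $W\subseteq\RR^n$ be a subspace. If $(1+tA)W$ is nonnegative for every $t\in\RR$, then $AW\subseteq W$.
\end{lem}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Intersecting with $\RR^{n-1}\times0$ and forgetting the first coordinate both preserve nonnegativity, and both commute with the action of $1+tA$. By induction, $W_1=W\cap(\RR^{n-1}\times0)$ is $A$-stable, and $AW\subseteq W+\RR e_1$. We are done if $W=W_1$ or $e_1\in W$.

Otherwise write $W=W_1\oplus\RR w$ and $Aw=w'+ce_1$ with $w'\in W$. The last coordinate of $Aw$ is zero, so $w'\in W_1$. Hence
\[
(1+tA)W=W_1\oplus\RR(w+tce_1).
\]
If $\omega$ is the Pl\"ucker vector of $W_1$, this space has Pl\"ucker vector $\omega\wedge w+tc\,\omega\wedge e_1$. The coordinates whose index contains $n$ do not depend on $t$, and one of them is nonzero. So every coordinate is an affine function of $t$ which does not change sign, and is therefore constant. Since $\omega\wedge e_1\neq0$, we get $c=0$.
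\end{proof}

\begin{prop}\label{prop:key}
Let $V\subset W\subseteq\RR^n$ with $W$ nonnegative. Then
\[
\cC(V)\cap(V\otimes W^\perp)\subseteq\cC(W).
\]
\end{prop}

\begin{proof}
Let $W\in\Pi_N$, and let $X$ lie in the left-hand side. By Lemma~\ref{lem:conormal}, the diagonal of $X$ is zero and $(1+tX^{[c]})V=V$ for all $c$ and $t$. Since $XW=0$ and $\im X\subseteq V$, equation \eqref{eq:shift} shows that $X^{[c+1]}-X^{[c]}$ maps $W$ into $V$. Consequently the subspace
\[
W(t)=(1+tX^{[c]})W=V+(1+tX^{[c]})W
\]
does not depend on $c$.

Let $J$ be a cyclic interval, and choose $c$ so that $J$ is a terminal segment of $<_c$. The invertible matrix $1+tX^{[c]}$ preserves the space of vectors vanishing on $J$. So $\dim W(t)^J=\dim W^J$. Thus $W(t)$ is a path in $\Pi_N^\circ$, and by Theorem~\ref{thm:known}\eqref{k:comp} it stays in $\Pi_N$ for all real $t$.

Lemma~\ref{lem:noline} now gives $X^{[1]}W\subseteq W$. As $X\in W\otimes W^\perp$, Lemma~\ref{lem:conormal} shows that $X\in\cC(W)$.
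\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(V,W)\in\cR(M,N)$. The space $V\otimes W^\perp$ is dual to $\Hom(V,\RR^n/W)$. The images of $T_V\Pi_M$ and $T_W\Pi_N$ in $\Hom(V,\RR^n/W)$ have annihilators $\cC(V)\cap(V\otimes W^\perp)$ and $\cC(W)\cap(V\otimes W^\perp)$, respectively. By Proposition~\ref{prop:key}, the first image contains the second. So every vector in $T_W\Pi_N$ is compatible with a vector in $T_V\Pi_M$. By duality the same holds with the roles exchanged. For a longer flag, extend $\delta_i$ one step at a time in each direction.
\end{proof}

\begin{cor}\label{cor:dim}
If $(M,N)$ is a flag positroid of ranks $(r,s)$ on $[n]$, then
\[
-r(s-r)\ \leq\ \dim\Pi_N-\dim\Pi_M\ \leq\ (s-r)(n-s).
\]
\end{cor}

\begin{proof}
We have just seen that $T_V\Pi_M$ and $T_W\Pi_N$ have the same image in $\Hom(V,\RR^n/W)$. The two kernels lie in $\Hom(V,W/V)$ and $\Hom(W/V,\RR^n/W)$, respectively.
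\end{proof}

\begin{eg}
Let $M$ be the rank $2$ positroid on $[10]$ with parallel classes $\{1,2\},\dots,\{9,10\}$, and let $N$ be uniform of rank $4$. A nonzero covector of $M$ has at most three sign changes, however its zeros are filled in. It is therefore a covector of $N$, and $(M,N)$ is a positively oriented flag matroid. But $\dim\Pi_N-\dim\Pi_M=24-11>12$, so $(M,N)$ is not a flag positroid. Thus some hypothesis on the ranks is needed in \cite[Corollary 1.5]{BEW}; compare Question 1.6 there. Wu \cite{Wu} used a similar pair, not positively oriented, to construct a strong map which does not factor.
\end{eg}

\section{Smooth realization spaces}\label{sec:smooth}

\subsection{Persistent relations}

Fix $(V,W)\in\cR(M,N)$, with ranks $(r,s)$. Each matrix in $V\otimes W^\perp$ gives one of the linear equations expressing $V\subset W$, namely the vanishing of its trace. We single out those equations which hold identically on $\Pi_M\times\Pi_N$.

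\begin{defn}
A matrix $X\in V\otimes W^\perp$ is \emph{persistent} if it is the value at $(V,W)$ of a real analytic function
\[
(V',W')\longmapsto X(V',W')\in V'\otimes W'^\perp
\]
which is defined on a neighborhood of $(V,W)$ in $\Pi_M\times\Pi_N$ and whose trace is identically zero.
\end{defn}

We stress that $V'$ need not be contained in $W'$ here. The persistent matrices form a vector space.

\begin{prop}\label{prop:ift}
Suppose every matrix in $\cC(V)\cap\cC(W)$ is persistent. Then $\cR(M,N)$ is a real analytic submanifold of $\Pi_M\times\Pi_N$ near $(V,W)$, and its tangent space there consists of all compatible pairs.
\end{prop}

\begin{proof}
The natural map $V'\to\RR^n/W'$ is a section $\sigma$ of a vector bundle on $\Pi_M\times\Pi_N$, and $\cR(M,N)$ is its zero set. The dual bundle has fibers $V'\otimes W'^\perp$, and $\langle X,\sigma\rangle=\tr X$. At $(V,W)$ the derivative of $\sigma$ is
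\[
(\delta_V,\delta_W)\longmapsto(\delta_V\bmod W)-\delta_W|_V .
\]
Its kernel is the space of compatible pairs. The annihilator of its image is $\cC(V)\cap\cC(W)$, a space which is automatically contained in $V\otimes W^\perp$.

Extend a basis $X_1,\dots,X_e$ of this annihilator to local sections with trace zero. Complete these to a local frame $X_1,\dots,X_q$ of the dual bundle. Near $(V,W)$, the set $\cR(M,N)$ is then defined by the functions $\tr X_{e+1},\dots,\tr X_q$ alone. Their differentials are independent, so the implicit function theorem applies.
\end{proof}

We have two sources of persistent matrices.

\begin{lem}\label{lem:I}
For any $J\subseteq[n]$, any $v\in V^J$ and any $\xi\in W^\perp_J$, the matrix $v\otimes\xi$ is persistent.
\end{lem}

\begin{proof}
The spaces $V'^J$ and $W'^\perp_J$ have constant dimension, so they form analytic vector bundles on $\Pi_M$ and $\Pi_N$. Extend $v$ and $\xi$ to local sections. These have disjoint supports.
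\end{proof}

\begin{lem}\label{lem:II}
Let $K_1,\dots,K_m$ be cyclic intervals. Suppose that the vectors $w_b\in W^{K_b}$ are all congruent modulo $V$, and that the vectors $\eta_b\in W^\perp_{K_b}$ have sum zero. Then $X=\sum_bw_b\otimes\eta_b$ lies in $V\otimes W^\perp$ and is persistent.
\end{lem}

\begin{proof}
We have $X=\sum_b(w_b-w_1)\otimes\eta_b\in V\otimes W^\perp$. If the $w_b$ lie in $V$, then Lemma~\ref{lem:I} applies to each term. So assume they do not; in particular, no $K_b$ equals $[n]$. If $K_a\subseteq K_b$ with $a\neq b$, then
\[
w_a\otimes\eta_a+w_b\otimes\eta_b=w_b\otimes(\eta_a+\eta_b)+(w_a-w_b)\otimes\eta_a ,
\]
and the last term is persistent by Lemma~\ref{lem:I}. We may therefore assume that none of the intervals contains another. We may also assume $m\geq2$, since $X=0$ if $m=1$.

Number the intervals in the cyclic order of their first elements. Lift them to intervals $\widetilde K_b\subset\ZZ$, indexed by $b\in\ZZ$, with $\widetilde K_{b+m}=\widetilde K_b+n$ and with increasing left endpoints. The right endpoints then increase as well. All other data will be indexed modulo $m$. Let $A_b$ be the image of $\widetilde K_b\cap\widetilde K_{b+1}$ in $[n]$, a possibly empty cyclic interval. The vectors $d_b=w_{b+1}-w_b$ satisfy
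\[
d_b\in V^{A_b},\qquad d_1+\dots+d_m=0 .
\]

By Lemma~\ref{lem:const}, the tuples $(d_b')\in\bigoplus_bV'^{A_b}$ with sum zero form an analytic vector bundle on $\Pi_M$. Likewise the tuples $(\eta_b')\in\bigoplus_bW'^\perp_{K_b}$ with sum zero form one on $\Pi_N$. Extend $(d_b)$ and $(\eta_b)$ to local sections $(d_b')$ and $(\eta'_b)$. Define
\[
v_b'=d_1'+\dots+d_{b-1}'\in V',\qquad X(V',W')=\sum_{b=1}^m v_b'\otimes\eta_b' .
\]
Note that $v'_{b+1}-v'_b=d'_b$ for all $b$ modulo $m$, and that $X(V,W)=X$.

Fix $j\in[n]$. The integers $b$ with $j\in\widetilde K_b$ are consecutive, and they represent exactly the indices with $j\in K_b$. If $b$ and $b+1$ are two of them, then $j\in A_b$, so $v_b'$ and $v'_{b+1}$ have the same $j$th coordinate. Hence the $j$th diagonal entry of $X(V',W')$ is a multiple of the $j$th coordinate of $\sum_b\eta'_b=0$. The trace is therefore zero.
\end{proof}

\subsection{The proof of \ref{A:gap}$\implies$\ref{A:sub} in Theorem~\ref{thm:A}}

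The bound on the gap is used only in the following proposition.

\begin{prop}\label{prop:persist}
Suppose that $r=1$, or $s\geq n-1$, or $s-r\leq3$. Then every $X\in\cC(V)\cap\cC(W)$ is persistent.
\end{prop}

\begin{proof}
If $r=1$ or $s\geq n-1$, then $X\in V\otimes W^\perp$ has the form $v\otimes\xi$. Its diagonal is zero, so $v$ and $\xi$ have disjoint supports, and Lemma~\ref{lem:I} applies. Assume from now on that $s-r\leq3$. We write $\bar w$ for the class in $W/V$ of a vector $w\in W$.

By Lemma~\ref{lem:conormal}, each $X^{[c]}$ preserves both $V$ and $W$. It therefore induces a nilpotent operator on $W/V$. By \eqref{eq:shift}, this operator $\nu$ does not depend on $c$. For a cyclic interval $J$, choose $c$ so that $J$ is a terminal segment of $<_c$. Then $X^{[c]}$ preserves $W^J$. So the image $\overline{W^J}$ of $W^J$ in $W/V$ is $\nu$-stable for every cyclic interval $J$.

Use the notation of Section~\ref{sec:conormal} with $U=W$, and write $X=\sum_bw_b\otimes\xi_b$ with $w_b\in W^{J_b}$. Since $\im X\subseteq V$, we have
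\begin{equation}\label{eq:rel}
\sum_b\bar w_b\otimes\xi_b=0 .
\end{equation}
By \eqref{eq:action} and Lemma~\ref{lem:bases}(2), the space $Z=\im\nu$ is spanned by the $\bar w_b$ for which $b$ wraps. The remaining $\xi_b$ are linearly independent, so \eqref{eq:rel} shows that every $\bar w_b$ lies in $Z$.

The $\nu$-stable subspaces of $Z$ are totally ordered by inclusion. This is clear if $\dim Z\leq1$. Otherwise $\dim W/V=3$ and $\nu$ is a single Jordan block, in which case it is again clear. We can therefore choose a basis $(z_i)$ of $Z$ such that each space $Z\cap\overline{W^{J_b}}$ is spanned by some of the $z_i$.

Write $\bar w_b=\sum_i\gamma_{ib}z_i$. Whenever $\gamma_{ib}\neq0$, the vector $z_i$ has a lift $w_{ib}\in W^{J_b}$. Omitting the terms with $\gamma_{ib}=0$, we obtain
\[
X=\sum_i\Big(\sum_b w_{ib}\otimes\gamma_{ib}\xi_b\Big)+\sum_b\Big(w_b-\sum_i\gamma_{ib}w_{ib}\Big)\otimes\xi_b .
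\]
By \eqref{eq:rel}, we have $\sum_b\gamma_{ib}\xi_b=0$ for each $i$. So each term of the first sum is persistent by Lemma~\ref{lem:II}. Each bracket in the second sum lies in $V\cap W^{J_b}=V^{J_b}$, so those terms are persistent by Lemma~\ref{lem:I}.
\end{proof}

\begin{proof}[Proof of \ref{A:gap}$\implies$\ref{A:sub}]
Condition \ref{A:gap} says that each pair of adjacent ranks satisfies the hypothesis of Proposition~\ref{prop:persist}. By Proposition~\ref{prop:ift}, each $\cR(M_i,M_{i+1})$ is a real analytic manifold whose tangent vectors are the compatible pairs. By Theorem~\ref{thm:B}, both of its projections are submersions. Finally,
\[
\cR(\M)=\cR(M_1,M_2)\times_{\Pi_{M_2}}\cR(M_2,M_3)\times_{\Pi_{M_3}}\dots\times_{\Pi_{M_{k-1}}}\cR(M_{k-1},M_k)
\]
is an iterated fiber product along submersions. It is therefore a real analytic manifold, and it maps submersively to each $\Pi_{M_i}$.
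\end{proof}

\begin{rem}
The smallest nilpotent operator whose image contains two incomparable stable subspaces has two Jordan blocks of size two. This is the source of the number four in Theorem~\ref{thm:A}. We show next that the failure is real.
\end{rem}

\section{Singular realization spaces}\label{sec:sing}

\subsection{The first singularity}

\begin{eg}\label{eg:cross}
Let $M$ be the rank $2$ positroid on $[8]$ with parallel classes $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8\}$. Let $N=M^*$, which has rank $6$. For $x>0$, consider the column vectors
\[
p_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
p_2=\begin{pmatrix}1\\1\end{pmatrix},\quad
p_3=\begin{pmatrix}0\\1\end{pmatrix},\quad
p_4=\begin{pmatrix}-1\\x\end{pmatrix}.
\]
We write $p_j(x)$ to record the parameter. Every $V\in\Pi_M$ is the row space of a unique matrix
\[
\begin{pmatrix}a_1p_1&a_1'p_1&a_2p_2&a_2'p_2&a_3p_3&a_3'p_3&a_4p_4&a_4'p_4\end{pmatrix}
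\]
with $x,a_j,a_j'>0$ and $a_1'=1$. Every $W\in\Pi_N$ satisfies $W^\perp=DU$ for a unique $U\in\Pi_M$. Denote the parameters of $U$ by $y,b_j,b_j'$. Then $V\subset W$ if and only if
\[
\sum_{j=1}^4t_j\,p_j(x)\,p_j(y)^T=0,\qquad\text{where } t_j=a_jb_j-a_j'b_j' .
\]

We may use the $t_j$ as coordinates in place of the $a_j$. They range over $t_j>-a_j'b_j'$. In particular, they can vanish or change sign without any effect on the two matroids. The four entries of the matrix equation are
\[
t_1+t_2+t_4=0,\qquad t_2=xt_4,\qquad t_2=yt_4,\qquad t_2+t_3+xyt_4=0 .
\]
Eliminating $t_1,t_2,t_3$ from the $16$ coordinates identifies $\cR(M,N)$ with an open subset of the hypersurface
\[
\{(x-y)\,t_4=0\}\subset\RR^{13}.
\]
This open subset contains points with $x=y$ and $t_4=0$. Near such a point it is a union of two crossing hyperplanes, so its local homology in degree $12$ has rank three. Hence $(M,N)$ is a flag positroid and $\cR(M,N)$ is not a topological manifold.
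\end{eg}

\begin{rem}\label{rem:impure}
A variant shows that realization spaces need not have pure dimension. Take five parallel pairs in $[10]$. Let $M$ and $N^*$ be the positroids with these parallel classes whose simplifications are uniform of ranks $2$ and $3$, respectively. Both cells have dimension $11$. As above, $\cR(M,N)$ is defined by $\sum_jt_jp_jq_j^T=0$, where $(p_j)$ and $(q_j)$ are now the columns of $2\times5$ and $3\times5$ matrices $p$ and $q$ with positive maximal minors. The locus $t=0$ has dimension $17$.

A nonzero vector in $\ker q$ has at most one zero coordinate. It follows that if $t\neq0$, then all $t_j$ are nonzero and $\operatorname{diag}(t)$ carries the row space of $p$ onto $\ker q$. This determines the two cross-ratios of $p$, and it determines $t$ up to scale. Such points exist by Theorem~\ref{thm:known}\eqref{k:dual}. So the locus $t\neq0$ is a nonempty open subset of $\cR(M,N)$ of dimension $16$.
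\end{rem}

\subsection{The proof of \ref{A:top}$\implies$\ref{A:gap} in Theorem~\ref{thm:A}}

Suppose that $\br$ contains adjacent ranks $r<s$ with $r\geq2$, $s\leq n-2$ and $s-r\geq4$. We construct a flag positroid of ranks $\br$ whose realization space is homeomorphic to that of Example~\ref{eg:cross}.

Starting from that example, append $n-8$ new elements after the element $8$:
\begin{itemize}
\item $r-2$ elements which are coloops of both matroids;
\item $s-r-4$ elements which are loops of the first matroid and coloops of the second;
\item $n-s-2$ elements which are loops of both.
\end{itemize}
This produces a pair $(M,N)$ of ranks $(r,s)$ on $[n]$ with the same realization space.

It remains to supply the other ranks. Let $(V,W)\in\cR(M,N)$. For $r_j<r$, choose $p$ such that $\rk_M[p]=r-r_j$, and put $V_j=V^{[p]}$. This subspace is nonnegative. Its matroid $M_j$ is the contraction $M/[p]$ with the elements of $[p]$ restored as loops, so it does not depend on $V$. Any realization of $M_j$ inside $V$ vanishes on $[p]$, and so equals $V_j$ by dimension.

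For $r_j>s$, choose $p$ such that $V_j=W+\spn(e_1,\dots,e_p)$ has dimension $r_j$. This subspace is nonnegative. Its matroid $M_j$ is the deletion $N\setminus[p]$ with the elements of $[p]$ restored as coloops. Any realization of $M_j$ containing $W$ also contains $e_1,\dots,e_p$, and so equals $V_j$.

These subspaces are nested and depend continuously on $(V,W)$. For the resulting flag positroid $\M$, the projection $\cR(\M)\to\cR(M,N)$ is therefore a homeomorphism. Hence $\cR(\M)$ is not a topological manifold. \qed

\section{Rational points}\label{sec:rat}

The \emph{relative position} of two complete flags $A$ and $G$ is the collection of numbers $\dim(A_i\cap G_j)$. It is encoded by a permutation. The following lemma is a consequence of the decompositions of Deodhar \cite{Deo} and Curtis \cite{Cur}. We include the short argument.

\begin{lem}\label{lem:curtis}
Let $A$ and $B$ be complete flags in $\RR^n$ defined over $\QQ$. Every real complete flag $G$ is a limit of rational flags which have the same positions as $G$ relative to both $A$ and $B$.
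\end{lem}

\begin{proof}
We induct on the length of the relative position of $A$ and $G$. If it is zero, then $G=A$. Otherwise there is a flag $H$ which differs from $G$ in a single subspace, say the $i$th, and whose position relative to $A$ is shorter. By induction, $H$ is a limit of rational flags $H^{(m)}$ with the same positions as $H$ relative to $A$ and $B$.

Let $L(H)$ be the projective line of flags which agree with $H$ except possibly in the $i$th subspace. All flags in $L(H)\setminus\{H\}$ have the same position relative to $A$. The position relative to $B$ is constant on $L(H)$ except at one flag $\beta(H)$. The $i$th subspace of $\beta(H)$ is
\[
H_{i-1}+(H_{i+1}\cap B_j),
\]
where $j$ is minimal such that this sum exceeds $H_{i-1}$. The same statements hold for each $H^{(m)}$, with the same relative positions and the same $j$. The dimensions involved do not vary, so the rational flags $\beta(H^{(m)})$ converge to $\beta(H)$.

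If $G=\beta(H)$, put $G^{(m)}=\beta(H^{(m)})$. Otherwise choose rational flags $G^{(m)}\in L(H^{(m)})$ converging to $G$; these differ from $\beta(H^{(m)})$ for large $m$. In both cases $G^{(m)}\neq H^{(m)}$ for large $m$, so $G^{(m)}$ has the required positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $E_j=\spn(e_1,\dots,e_j)$ and $F_l=\spn(e_{n-l+1},\dots,e_n)$. To a subspace $U$ we attach the complete flag $U_\bullet$ obtained by removing repetitions from
\[
U\cap E_0\subseteq\dots\subseteq U\cap E_n=U=U+E_0\subseteq\dots\subseteq U+E_n .
\]
Every cyclic interval is an ordinary interval or the complement of one. The ranks of all cyclic intervals in $U$ are therefore determined by the numbers $\dim(U+E_j+F_l)$ and $\dim(U\cap E_j\cap F_l)$. An invertible upper triangular matrix $h$ fixes the flag $E$. So the ranks of the cyclic intervals in $h^{-1}U$ depend only on $U$ and on the position of the flag $hF$ relative to $U_\bullet$.

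We first treat a pair $(V,W)\in\cR(M,N)$. By the Bruhat decomposition, there is an invertible upper triangular real matrix $h$ such that $V^0=hV$ and $W^0=hW$ are coordinate subspaces. Apply Lemma~\ref{lem:curtis} to the rational flags $V^0_\bullet$ and $W^0_\bullet$ and to $G=hF$. We obtain rational flags $G^{(m)}\to G$.

A flag transverse to $E$ equals $uF$ for a unique upper unitriangular matrix $u$, which is a regular function of the flag defined over $\QQ$. Approximating the diagonal part of $h$ as well, we find rational upper triangular matrices $h_m\to h$ with $h_mF=G^{(m)}$ for large $m$. The rational flags $h_m^{-1}V^0\subset h_m^{-1}W^0$ converge to $V\subset W$. By the first paragraph they lie in $\Pi_M^\circ\times\Pi_N^\circ$. By Theorem~\ref{thm:known}\eqref{k:comp}, they lie in $\cR(M,N)$ for large $m$.

For a longer flag, apply this to the adjacent pair whose gap exceeds one, or to any adjacent pair if there is none. Then work outward one step at a time. Suppose that $V_j$ is a limit of rational points $V'\in\Pi_{M_j}$ and that $r_{j+1}=r_j+1$. By Theorem~\ref{thm:A} for the ranks $(r_j,r_j+1)$, the subspace $V_{j+1}$ is a limit of real points $V'+\RR w\in\Pi_{M_{j+1}}$.

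A set $J$ has the same rank in $V'+\RR w$ as in $V'$ exactly when $w|_J\in V'|_J$. This is a linear condition on $w$ defined over $\QQ$. So for fixed rational $V'$, the vectors $w$ with $V'+\RR w\in\Pi_{M_{j+1}}$ form an open subset of a rational linear space, and we may take $w$ to be rational. The downward steps follow by duality. Finally, the case $k=1$ follows from that of the pair $(M_1,M_1)$, to which the argument for pairs applies unchanged.
\end{proof}

\end{document}
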